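\documentclass[11pt,reqno]{amsart}
\usepackage{hyperref}

\title{Complete intersections that are not smooth over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \prim {\textup{prim}}
\newcommand \et {\textup{\'et}}
\DeclareMathOperator \Gal {Gal}

\newtheorem {thm} {Theorem}
\newtheorem {prop} {Proposition} [section]

\begin{document}

\begin{abstract}
It is an open question whether a hypersurface of positive dimension and degree at least $3$ can be smooth over $\Z$. Chenevier has ruled out a large range of dimensions, assuming the Hasse--Weil conjecture. We give an unconditional negative answer for all complete intersections of Hodge level at most $3$, other than quadrics. This covers intersections of two, three or four quadrics in every positive dimension, and cubic hypersurfaces of dimension at most $9$ or equal to $11$.
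\end{abstract}

\maketitle

\section{Introduction}

In \cite{chenevier}, Chenevier studies the following folklore question: for which $n$ and $d$ is there a hypersurface of dimension $n$ and degree $d$ that is smooth over $\Z$? Smooth quadrics exist in every dimension. No example is known with $n \ge 1$ and $d \ge 3$, and Chenevier shows that an example satisfying the Hasse--Weil conjecture must have
\[ (n+2)(d-2)/d > 555. \]

Much less is known unconditionally. Abrashkin \cite{abrashkin} and Fontaine \cite{fontaine} proved that a smooth proper $\Z$-scheme has $h^{p,q} = 0$ for $p \ne q$ and $p+q \le 3$. Together with the folklore case of cubic surfaces, this answers the question for $n \le 3$. Their statement says nothing about the middle cohomology when $n \ge 4$. In this note we treat thirteen further pairs $(n,d)$.

\begin{thm} \label{thm1}
There is no hypersurface of dimension $n$ and degree $d$ that is smooth over $\Z$ in any of the following cases:
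\[ \begin{array}{c|l}
d & n \\ \hline
3 & 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 11 \\
4 & 4,\ 5,\ 7 \\
5 & 4,\ 5 \\
6 & 5
\end{array} \]
\end{thm}

The same question can be asked for complete intersections, and there we obtain a result in all dimensions.

\begin{thm} \label{thm2}
Let $X$ be a complete intersection of $k \ge 2$ quadrics that is smooth over $\Z$, of relative dimension $n \ge 1$. Then $k \ge 5$, and if $n$ is odd then $k \ge 6$.
\end{thm}

Both theorems follow from one inequality. Let $X \subset \P^{n+k}_\Z$ be cut out by $k \ge 1$ forms of degrees $d_1, \dotsc, d_k \ge 2$, and put
\begin{equation} \label{level}
c = \max\left( 0, \left\lceil \frac{n+k+1-\sum d_i}{\max d_i} \right\rceil \right), \qquad \ell = n - 2c.
\end{equation}
We call $\ell$ the \emph{Hodge level} of $X$.

\begin{thm} \label{thm3}
Suppose that $X$ is smooth over $\Z$, of relative dimension $n \ge 1$, and is not a quadric hypersurface. Then $\ell \ge 4$.
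\end{thm}

\noindent These results fall short of a full answer to the question. The method gives nothing for $\ell \ge 4$, and for a fixed degree $d \ge 3$ it reaches only finitely many dimensions.

The proof is short, and its one deep ingredient is Fontaine's theorem on $7$-adic Galois representations, from which he deduced the vanishing quoted above. That theorem restricts the length of the interval containing the Hodge--Tate weights, and does not see the cohomological degree. After a Tate twist it therefore applies to Fano complete intersections of large dimension. Comparing its conclusion with the eigenvalues of Frobenius at $2$, we find in \S\ref{sec:fontaine} that the cohomology must be of Tate type, and we obtain an exact formula for the number of points over $\F_2$. Hodge theory then leaves two families, and in \S\ref{sec:count} we show that neither can have so many points. The theorems are proved in \S\ref{sec:proofs}, and in \S\ref{sec:remarks} we say where the argument stops.

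The cases $\ell \le 1$ can also be approached through Minkowski's theorem and the intermediate Jacobians of Deligne \cite{deligne_un}; see Javanpeykar and Loughran \cite{jl} for the good reduction of such complete intersections. What is added here is levels $2$ and $3$ in dimension at least $4$. Counting points over $\F_2$ to exclude a smooth model over $\Z$ is also the starting point of Schr\"oer's work on Enriques surfaces \cite{schroer}.

\section{Adaptation of Fontaine's theorem}
\label{sec:fontaine}

We normalize Hodge--Tate weights so that $\Q_7(1)$ has weight $1$. We use the following result of Fontaine \cite[Th\'eor\`eme~2]{fontaine}.

\begin{prop}[Fontaine] \label{prop:fontaine}
Let $W$ be a finite-dimensional $7$-adic representation of $\Gal(\overline\Q/\Q)$ that is unramified at every prime other than $7$, and crystalline at $7$ with Hodge--Tate weights in $[0,3]$. Then every Jordan--H\"older factor of $W$ is isomorphic to $\Q_7(j)$ for some $j \in \{0,1,2,3\}$.
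\end{prop}

\begin{prop} \label{prop:tate}
Let $X$ be a smooth projective scheme over $\Z$, and let $m \ge 0$. Suppose that $h^{p,q}(X_\C) = 0$ whenever $p+q = m$ and $|p-q| \ge 4$.
\begin{enumerate}
\item If $m$ is odd, then $H^m(X(\C),\Q) = 0$.
\item If $m$ is even, then $H^m(X(\C),\Q)$ is purely of type $(m/2,m/2)$, and every eigenvalue of geometric Frobenius on $H^m_\et(X_{\overline\F_2},\Q_7)$ is equal to $2^{m/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $V = H^m_\et(X_{\overline\Q},\Q_7)$. By smooth proper base change, $V$ is unramified away from $7$, and is identified with $H^m_\et(X_{\overline\F_2},\Q_7)$ compatibly with Frobenius at $2$. By the crystalline comparison theorem \cite{faltings}, $V$ is crystalline at $7$, and its Hodge--Tate weights are the integers $-p$, with multiplicities $h^{p,m-p}(X_\C)$.

We may assume that $V \ne 0$. Let $a$ be the largest $p$ with $h^{p,m-p} \ne 0$. By Hodge symmetry the smallest such $p$ is $m-a$, so the weights of $V(a)$ lie in $[0,\,2a-m]$. By hypothesis $2a - m \le 3$. Proposition~\ref{prop:fontaine} applies to $V(a)$, and shows that every Jordan--H\"older factor of $V$ has the form $\Q_7(-j)$ with $j \in \Z$.

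Geometric Frobenius at $2$ acts on $\Q_7(-j)$ by $2^j$. On the other hand, its eigenvalues on $V$ have absolute value $2^{m/2}$, by Deligne's theorem \cite{deligne_weil}. Thus $m$ is even, and every Jordan--H\"older factor is $\Q_7(-m/2)$. This gives the assertion about Frobenius. It also shows that $-m/2$ is the only Hodge--Tate weight of $V$, which is the assertion about Hodge types.
\end{proof}

Now specialize to a complete intersection $X$ as in the introduction. Outside degree $n$ its cohomology is that of $\P^n$. In degree $n$ we use two classical facts.
\begin{itemize}
\item[(H1)] The primitive Hodge number $h^{p,n-p}_\prim(X_\C)$ vanishes unless $c \le p \le n-c$ \cite[Th\'eor\`eme~2.5]{sga7}.
\item[(H2)] Suppose that $n \ge 1$ and that $h^{p,q}(X_\C) = 0$ for all $p \ne q$. Then $X_\C$ is a quadric, a cubic surface, or an even-dimensional intersection of two quadrics \cite{sga7, rapoport}.
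\end{itemize}

If $X$ is smooth over $\Z$ and $\ell \le 3$, then by (H1) the hypothesis of Proposition~\ref{prop:tate} holds for $m = n$. So (H2) applies. Moreover, when $n$ is even the Lefschetz trace formula gives
\begin{equation} \label{count}
\#X(\F_2) = (2^{n+1} - 1) + 2^{n/2}\, b,
\end{equation}
where $b = \dim H^n_\prim(X(\C),\Q)$.

\section{Counting points over $\F_2$}
\label{sec:count}

For a cubic surface we have $b = 6$, so \eqref{count} asks for $19$ points, while $\P^3(\F_2)$ has only $15$. For an intersection of two quadrics of even dimension $n$ we have $b = n+3$ \cite{reid}, and we use the pencil of quadrics to get a better bound than the ambient space provides.

\begin{prop} \label{prop:pencil}
Let $Y \subset \P^{n+2}$ be a smooth complete intersection of two quadrics over $\F_2$, of even dimension $n$. Then
\[ \#Y(\F_2) \le (2^{n+1} - 1) + 3 \cdot 2^{n/2}. \]
\end{prop}

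\begin{proof}
Let $Q_1$ and $Q_2$ be the equations of $Y$, viewed as quadratic forms on $E = \F_2^{n+3}$. For a quadratic form $Q$ on $E$, put
\[ G(Q) = \sum_{x \in E} (-1)^{Q(x)}. \]
The number of common zeros of $Q_1$ and $Q_2$ in $E$ is $\#Y(\F_2) + 1$, so
\begin{equation} \label{gauss}
\#Y(\F_2) + 1 = \tfrac14 \bigl( 2^{n+3} + G(Q_1) + G(Q_2) + G(Q_1+Q_2) \bigr).
\end{equation}
It is enough to show that $|G(Q)| \le 2^{n/2+2}$ for each of the three nonzero members $Q$ of the pencil.

Let $R \subset E$ be the radical of the bilinear form
\[ B(x,z) = Q(x+z) + Q(x) + Q(z). \]
Then
\[ G(Q)^2 = \sum_{z \in E} (-1)^{Q(z)} \sum_{x \in E} (-1)^{B(x,z)} = 2^{n+3} \sum_{z \in R} (-1)^{Q(z)}. \]
The restriction of $Q$ to $R$ is additive. If it is nonzero, then $G(Q) = 0$.

If it is zero, then $Q$ and $dQ$ vanish identically on the linear space $\P(R)$, also after extending scalars to $\overline\F_2$. If $\dim R \ge 2$, then $\P(R)$ meets a second quadric of the pencil at some geometric point, and that point is a singular point of $Y$. Hence $\dim R \le 1$, and $G(Q)^2 \le 2^{n+4}$, as required.
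\end{proof}

\section{The theorems}
\label{sec:proofs}

\subsection{Proof of Theorem 3} \

Suppose that $\ell \le 3$. By \S\ref{sec:fontaine}, $X$ is a cubic surface or an intersection of two quadrics of even dimension $n \ge 2$, and its reduction modulo $2$ satisfies \eqref{count}. We have seen that this is impossible for a cubic surface. For two quadrics, comparing \eqref{count} with Proposition~\ref{prop:pencil} gives $n + 3 \le 3$, which is again impossible.

\subsection{Proof of Theorem 1} \

For a hypersurface, \eqref{level} becomes
\[ \ell = n + 2 - 2 \left\lceil \frac{n+2}{d} \right\rceil. \]
The values are given in Table~\ref{levels}. The pairs listed in Theorem~\ref{thm1} are those with $\ell \le 3$, so Theorem~\ref{thm3} excludes them.

\begin{table}[h]
\[ \begin{array}{c|cccccccc}
n & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 \\ \hline
d = 3 & 2 & 1 & 2 & 3 & 2 & 3 & 4 & 3 \\
d = 4 & 2 & 3 & 4 & 3 & 4 & 5 & 6 & 5 \\
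d = 5 & 2 & 3 & 4 & 5 & 6 & 5 & 6 & 7 \\
d = 6 & 4 & 3 & 4 & 5 & 6 & 7 & 8 & 7
\end{array} \]
\caption{Hodge levels of hypersurfaces.}
\label{levels}
\end{table}

\subsection{Proof of Theorem 2} \

For $k$ quadrics we have $c \ge \lceil (n+1-k)/2 \rceil$, so $\ell \le k-1$. Theorem~\ref{thm3} gives $\ell \ge 4$, hence $k \ge 5$. Since $\ell \equiv n \pmod 2$, for odd $n$ we have $\ell \ge 5$, hence $k \ge 6$.

\section{Remarks}
\label{sec:remarks}

We conclude with a check and two comments on the scope of the argument.

\begin{itemize}
\setlength \itemsep {4pt}
\item Proposition~\ref{prop:pencil} is sharp for $n = 0$, where it allows four points. The conics $x(y-z) = 0$ and $y(x-z) = 0$ meet in the points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$, which are distinct modulo every prime. So the hypothesis $n \ge 1$ in Theorem~\ref{thm2} is needed.

\item Proposition~\ref{prop:tate} is not limited to complete intersections. Let $X$ be smooth and projective over $\Z$, with $X_\C$ rationally connected of dimension at most $5$. Then $h^{p,0} = 0$ for $p > 0$, and by Serre duality the hypothesis of the proposition holds in every degree. Thus $h^{p,q}(X_\C) = 0$ for all $p \ne q$.

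\item The bound on the level comes from the proof of Proposition~\ref{prop:fontaine}. For weights in $[0,r]$ with $r \le 5$, the field cut out by a representation modulo $7$ has root discriminant less than $7^{1+r/6}$. For $r = 3$ this is about $18.5$, and the unconditional discriminant bounds then limit the degree of the field. For $r = 4$ it is about $25.6$, which exceeds their asymptotic limit $4\pi e^\gamma \approx 22.4$, where $\gamma$ is Euler's constant. The first hypersurfaces not reached here are sextic fourfolds, quartic sixfolds and cubic tenfolds.
\end{itemize}

\end{document}
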